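\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper, total={6in, 8.7in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hk}{\mathcal{H}_k}
\newcommand{\Reg}{\mathrm{Reg}}
\allowdisplaybreaks

\title{Exact finite sample regret in parametric MMD estimation:\\
optimal constants under misspecification and dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ch\'erief-Abdellatif and Alquier proved that the expected loss of the minimum Maximum Mean Discrepancy (MMD) estimator exceeds the approximation error of the model by at most $2\sqrt{(1+2\Sigma)/n}$, where $\Sigma$ measures the dependence in the sample. Their result holds for every model and every kernel bounded by one. We show that this remainder is exact for their estimator, but is not the best possible. We compute the best possible remainder for every $n\geq2$ and every $\Sigma\geq0$. It equals $\sqrt2/(\sqrt n+1)$ for independent data, and $\sqrt{2(1+2\Sigma)}/(\sqrt n+1)$ whenever $1+2\Sigma\leq\sqrt n$. It is achieved by a randomized projection onto the model. A version that needs no tuning improves the earlier bound for all $n$ and $\Sigma$. Under strong dependence, the constant $2$ cannot be improved without both randomizing and knowing $\Sigma$. For independent data, deterministic estimators reach the constant $\sqrt2$ asymptotically and adapt to the variance.
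\end{abstract}

\section{Introduction}

A statistician who does not trust a model $\{P_\theta,\theta\in\Theta\}$ can still ask for an element of it that is almost as close as possible to the distribution $P^0$ of the data. When closeness is measured by the Maximum Mean Discrepancy $\D_k$ of a kernel $|k|\leq1$, this can be done with no assumption on the model or on $P^0$. The main theorem of Ch\'erief-Abdellatif and Alquier \cite[Theorem 3.1]{CA} states that the minimum MMD estimator $\hat\theta_n$, computed on $n$ consecutive values of a stationary process, satisfies
\begin{equation}\label{eq:CA}
\E\,\D_k(P_{\hat\theta_n},P^0)\leq\inf_{\theta\in\Theta}\D_k(P_\theta,P^0)+2\sqrt{\frac{1+2\Sigma}{n}},
\end{equation}
where $\Sigma$ bounds a sum of autocovariances and vanishes for independent data. The rate $n^{-1/2}$ cannot be improved. We determine the best remainder that any estimator with values in $\Theta$ can guarantee.

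An example shows where the factor $2$ comes from. Let $n\geq4$, let $X_1,\dots,X_n$ be independent and uniform on the unit sphere of $\R^N$ with $N$ very large, and take $k(x,x')=\langle x,x'\rangle$ on the unit ball. The MMD is then the distance between means. Let the model consist of $P^0$ and of the point masses on the sphere of radius $1.99/\sqrt n$. The sample mean has norm close to $1/\sqrt n$, so it is slightly nearer to a point mass than to $P^0$. The minimum MMD estimator selects that point mass, and thereby almost doubles the error of the sample mean.

The trouble is that a near tie is always resolved in favor of the closer candidate. We will see that a suitable random choice among nearly tied candidates reduces the factor $2$ to $\sqrt2$ in every model, and that no method does better.

\subsection{Related work}

Minimum distance estimators with guarantees under misspecification were developed for the total variation distance in \cite{Yat,DL}. There, the optimal factor in front of the approximation error is $3$ for estimators that stay in the model and $2$ for those that may leave it \cite{BKM}; see \cite{AACS} for the effect of randomization. For the MMD this factor is already $1$, and the question concerns the remainder.

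The minimum MMD estimator was used in \cite{DRG}, studied for independent data in \cite{Briol}, and extended to dependent data in \cite{CA}. Wolfer and Alquier \cite{WA} gave bounds on the empirical measure that involve the variance $v\leq1$ of the feature map. For independent data, this turns the remainder into $2\sqrt{v/n}$. The recent work of Alquier, Fermanian and Poignard on time series has the same remainder as \eqref{eq:CA}, see \cite[Proposition 4.2]{AFP}. All these bounds on the estimator pass through the triangle inequality and carry its factor $2$. The lower bounds of \cite{TSM,CKS} identify the rate $n^{-1/2}$ up to a constant.

Several of our ingredients are classical. The shrinkage factor $\sqrt n/(\sqrt n+1)$ is due to Hodges and Lehmann \cite{HL}; see \cite{Dyk} for vectors and \cite{Mua} for shrinkage of mean embeddings. The constant $\sqrt2$ is that of Jung's theorem in Hilbert space. It also appears in the fact that a posterior draw has twice the quadratic risk of the posterior mean, see for example \cite{BM}. Our projection uses a sup-convolution in the manner of \cite{LL}, and when the model is close to the data its weights are those of $Q$-aggregation \cite{DRZ,Bel}. That literature studies the resulting mixture, which leaves the model, whereas we need a single component. Our lower bound uses a random Gaussian code with rate just above capacity. The minimum mean square error of random codes above capacity was computed in \cite{MGS}; we bound the larger error of estimators that must return a codeword.

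\subsection{Contributions}

Call \emph{regret} the difference between the expected loss and the approximation error.
\begin{itemize}
\item We construct an estimator with regret at most $\sqrt{2(1+2\Sigma)}/(\sqrt n+1)$, and a version without tuning that improves \eqref{eq:CA} under exactly its hypotheses (Theorem~\ref{thm:upper}).
\item We compute the minimax regret for every $n\geq2$ and $\Sigma\geq0$ (Theorem~\ref{thm:exact}). The constant $\sqrt2$ is also asymptotically optimal for the Gaussian and Laplace kernels, and for auto-regressive data.
\item We show that the change of estimator, the randomization and the knowledge of $\Sigma$ are each needed in general (Proposition~\ref{prop:two}).
\item For independent data, we replace $2\sqrt{v/n}$ by $\sqrt{2v/n}+25/n$ with a deterministic estimator, and we give a bound in probability (Theorem~\ref{thm:iid}). Under Huber contamination at rate $\varepsilon$, we replace the term $4\varepsilon$ of \cite{CA} by $\sqrt2\,\varepsilon/(1-\varepsilon)$, which is optimal to first order (Corollary~\ref{cor:robust}).
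\end{itemize}

Section~\ref{sec:background} defines the estimator and Section~\ref{sec:main} states the results. Examples are given in Section~\ref{sec:examples}, and computation is discussed in Section~\ref{sec:algo}. Theorems~\ref{thm:upper} and~\ref{thm:exact} are proved in Section~\ref{sec:proofs}, and the other statements in the supplementary material.

\section{Background and definitions}\label{sec:background}

\subsection{Statistical setting}

The data $X_1,\dots,X_n$, with $n\geq2$, come from a stationary process with values in a measurable space $\mathbb X$ and marginal distribution $P^0$. A model is any nonempty family $\{P_\theta,\theta\in\Theta\}$ of distributions on $\mathbb X$. An estimator takes its values in $\Theta$. Unless it is called deterministic, it may use auxiliary randomness, and expectations include this randomness.

\subsection{Maximum Mean Discrepancy and covariances in RKHS}

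Let $k$ be a measurable positive definite kernel with $|k|\leq1$, whose reproducing kernel Hilbert space (RKHS) $\Hk$ is separable. Write
\[
\phi(x)=k(x,\cdot),\qquad \mu_P=\E_{X\sim P}\,\phi(X),\qquad \D_k(P,Q)=\|\mu_P-\mu_Q\|.
\]
Put $\mu^0=\mu_{P^0}$ and $\hat\mu_n=n^{-1}\sum_i\phi(X_i)$. The minimum MMD estimator $\hat\theta_n$ minimizes $\|\mu_{P_\theta}-\hat\mu_n\|$. The regret of an estimator $\tilde\theta$ is
\[
\Reg(\tilde\theta)=\E\,\D_k(P_{\tilde\theta},P^0)-\inf_{\theta\in\Theta}\D_k(P_\theta,P^0).
\]
Dependence is measured by the coefficients $\varrho_t$ of \cite{CA}. We set
\[
\varrho_t=\bigl|\E\langle\phi(X_t)-\mu^0,\phi(X_0)-\mu^0\rangle\bigr|,\qquad
\Sigma_n=\sum_{t=1}^{n-1}\Bigl(1-\frac tn\Bigr)\varrho_t,\qquad v=\E\|\phi(X_0)-\mu^0\|^2 .
\]
Theorem 3.1 of \cite{CA} is stated with $\Sigma=\sum_{t\leq n}\varrho_t$, but its proof gives \eqref{eq:CA} with the smaller value $\Sigma=\Sigma_n$. We compare our results with this stronger form. We have $v\leq1-\|\mu^0\|^2$. Expanding the square as in \cite[Lemma 7.1]{CA} for the second bound, and using convexity for the first, gives
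\begin{equation}\label{eq:var}
\E\|\hat\mu_n-\mu^0\|^2\leq\min\Bigl\{1-\|\mu^0\|^2,\ \frac{1+2\Sigma_n-\|\mu^0\|^2}{n}\Bigr\}.
\end{equation}

\subsection{Randomized projection onto the model}

For $\sigma>0$ and $s\geq0$, consider the Huber-type function
\[
h_\sigma(s)=\begin{cases}\dfrac{\sigma^2+s^2}{\sqrt2\,\sigma}&\text{if }s\leq\sqrt2\,\sigma,\\[2ex]
2s-\sigma/\sqrt2&\text{if }s\geq\sqrt2\,\sigma,\end{cases}
\]
and put $h_0(s)=2s$. It is increasing and $2$-Lipschitz in $s$, it is $(1/\sqrt2)$-Lipschitz in $\sigma$, and it is a concave function of $s^2$. Moreover,
\begin{equation}\label{eq:h}
h_\sigma(\sigma)=\sqrt2\,\sigma,\qquad \max\{s,\sigma/\sqrt2\}\leq h_\sigma(s)\leq2s+\sigma/\sqrt2 .
\end{equation}

Write $d(x,M)$ for the distance from a point $x$ to a set $M$. A nearest point $m\in M$ to $y$ satisfies $\|m-\mu\|\leq d(\mu,M)+2\|y-\mu\|$ for all $\mu$, and this is the source of \eqref{eq:CA}. We replace this inequality by the following one.

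\begin{lemma}\label{lem:proj}
Let $M$ be a nonempty subset of a real Hilbert space $H$. Let $y\in H$, $\sigma>0$, $\eta>0$, and let $K\geq1$ be an integer. There are $m_1,\dots,m_K\in M$ such that, for all $\mu\in H$,
\begin{equation}\label{eq:proj}
\Bigl(\frac1K\sum_{i=1}^K\|m_i-\mu\|^2\Bigr)^{1/2}\leq d(\mu,M)+\Bigl(1+\frac4{\sqrt K}\Bigr)h_\sigma(\|y-\mu\|)+\eta .
\end{equation}
\end{lemma}

The construction first moves $y$ away from $M$, to the point
\begin{equation}\label{eq:z}
z=\underset{x\in H}{\arg\max}\Bigl\{h_\sigma\bigl(d(x,M)\bigr)-\frac{\sqrt2}{\sigma}\|x-y\|^2\Bigr\}.
\end{equation}
This is a concave problem, whatever $M$ is. The $m_i$ are then taken among the almost nearest points to $z$, in such a way that $y$ lies approximately on the segment from $z$ to their barycenter.

We apply the lemma to $M=\{\mu_{P_\theta},\theta\in\Theta\}$. The right-hand side of \eqref{eq:proj} is Lipschitz in $(y,\sigma)$. We may therefore fix lists, with tolerance $\eta/2$, on a countable dense subset of $\Hk\times(0,\infty)$, and use the first sufficiently close element of this subset. This makes the list a measurable function of $(y,\sigma)$, and covers $\sigma=0$ as well.

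\begin{dfn}
Fix a tolerance $\eta>0$ and $\sigma>0$. Let $y$ be a statistic with values in $\Hk$ and $\|y\|\leq2$. Take the list of Lemma~\ref{lem:proj} with tolerance $\eta/2$ and with $K$ so large that $4h_\sigma(3)/\sqrt K\leq\eta/2$. The estimator $\tilde\theta[y,\sigma]$ is the parameter of a uniformly drawn element of this list.
\end{dfn}

By Lemma~\ref{lem:proj} and Jensen's inequality,
\begin{equation}\label{eq:master}
\E\|y-\mu^0\|^2\leq S^2\quad\Longrightarrow\quad\Reg(\tilde\theta[y,\sigma])\leq h_\sigma(S)+\eta .
\end{equation}
In particular, the choice $\sigma=S$ gives regret at most $\sqrt2\,S+\eta$. The tolerance $\eta$ is arbitrary and plays the same role as an optimization error for $\hat\theta_n$. For finite models it can be taken equal to zero, see Section~\ref{sec:algo}.

\section{Optimal bounds in the dependent, misspecified case}\label{sec:main}

\subsection{Estimation with respect to the MMD distance}

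Our first result holds for every kernel and every model.

\begin{thm}\label{thm:upper}
Let $y=\frac{\sqrt n}{\sqrt n+1}\hat\mu_n$ and $\tilde\theta_n=\tilde\theta[y,\sigma]$.
\begin{enumerate}
\item[(i)] If $\Sigma_n\leq\Sigma$ and $\sigma=\sqrt{1+2\Sigma}/(\sqrt n+1)$, then
\[
\E\,\D_k(P_{\tilde\theta_n},P^0)\leq\inf_{\theta\in\Theta}\D_k(P_\theta,P^0)+\frac{\sqrt{2(1+2\Sigma)}}{\sqrt n+1}+\eta .
\]
\item[(ii)] If $\sigma=1/(\sqrt n+1)$, then for every stationary process
\[
\E\,\D_k(P_{\tilde\theta_n},P^0)\leq\inf_{\theta\in\Theta}\D_k(P_\theta,P^0)+\frac{2\sqrt{1+2\Sigma_n}-(2-\sqrt2)}{\sqrt n+1}+\eta .
\]
\end{enumerate}
\end{thm}

The estimator in (ii) uses no information on the process. With $\eta<(2-\sqrt2)/(\sqrt n+1)$, its bound is strictly smaller than \eqref{eq:CA} for all $\Sigma_n$. For independent data, (i) and (ii) coincide.

To discuss optimality, define the minimax regret
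\[
\mathcal R_n(\Sigma)=\sup_{\mathbb X,\ k,\ \{P_\theta\}}\ \inf_{\tilde\theta}\ \sup_{(X_t):\ \Sigma_n\leq\Sigma}\Reg(\tilde\theta).
\]
This is the smallest remainder that can be written in \eqref{eq:CA} when the estimator may depend on the kernel, on the model and on $\Sigma$.

\begin{thm}\label{thm:exact}
Let $n\geq2$, $\Sigma\geq0$ and $w=\min\{2\Sigma/(n-1),1/2\}$. Then $\mathcal R_n(\Sigma)=\sqrt2\,r_n(\Sigma)$, where
\[
r_n(\Sigma)=\begin{cases}\dfrac{\sqrt{1+2\Sigma}}{\sqrt n+1}&\text{if }1+2\Sigma\leq\sqrt n,\\[2ex]
\sqrt{w(1-w)}&\text{otherwise.}\end{cases}
\]
The upper bound is achieved, up to $\eta$, by $\tilde\theta[c\hat\mu_n,r_n(\Sigma)]$ with $c=1-\max\{w,1/(\sqrt n+1)\}$. The lower bound already holds for characteristic kernels and finite, well-specified models, and with i.i.d.\ data when $\Sigma=0$.
\end{thm}

\begin{rmk}[The i.i.d.\ case]
For independent data and every $n\geq2$, the optimal remainder is exactly $\sqrt2/(\sqrt n+1)$, against $2/\sqrt n$ in \eqref{eq:CA}. Since the lower bound is well specified, a larger constant in front of the approximation error would not allow a smaller remainder.
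\end{rmk}

\begin{rmk}[Deviation bounds under dependence]
Inequality \eqref{eq:proj} holds sample by sample. Suppose that $\|\hat\mu_n-\mu^0\|\leq s_\delta$ with probability at least $1-\delta$, for a known $s_\delta>0$; such bounds are given under mixing conditions in \cite{CA,WA}. On this event, the estimator $\tilde\theta=\tilde\theta[\hat\mu_n,s_\delta]$ satisfies
\[
\E\bigl[\D_k(P_{\tilde\theta},P^0)\,\big|\,X_1,\dots,X_n\bigr]\leq\inf_{\theta\in\Theta}\D_k(P_\theta,P^0)+\sqrt2\,s_\delta+\eta .
\]
The corresponding remainder in \cite[Theorem 3.2]{CA} is $2s_\delta$. Note that our bound is on the loss averaged over the draw.
\end{rmk}

\subsection{When the constant $2$ cannot be avoided}

Compared with \eqref{eq:CA}, Theorem~\ref{thm:upper}(i) changes the estimator, randomizes, and uses $\Sigma$. None of these can be dropped in general.

\begin{prop}\label{prop:two}
The following statements hold, even if only characteristic kernels are allowed.
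\begin{enumerate}
\item[(i)] If $4(1+2\Sigma)\leq n$, the supremum of $\Reg(\hat\theta_n)$ over kernels, models and processes with $\Sigma_n\leq\Sigma$ equals $2\sqrt{(1+2\Sigma)/n}$.
\item[(ii)] Fix $\Sigma>0$. If the infimum defining $\mathcal R_n(\Sigma)$ is restricted to deterministic estimators, the resulting value is at least $(2-o(1))\sqrt{2\Sigma/n}$ as $n\to\infty$.
\item[(iii)] For every $C<2$ there is $\Sigma<\infty$ with the following property. For all large $n$, there are a kernel and a model for which no estimator has regret at most $C\sqrt{(1+2\Sigma_n)/n}$ simultaneously for all processes with $\Sigma_n\leq\Sigma$.
\end{enumerate}
\end{prop}

By (ii), deterministic estimators are asymptotically suboptimal as soon as $\Sigma>1/2$, and their best constant tends to $2$ as $\Sigma\to\infty$. By (iii), the factor $2$ in Theorem~\ref{thm:upper}(ii) cannot be lowered.

\subsection{Deterministic estimation from independent observations}

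These obstacles disappear for independent data, since the sample provides both random bits and an estimate of the noise level. Let $\lambda=\sup_{\|f\|\leq1}\mathrm{Var}\,f(X_1)$, where $f$ ranges over $\Hk$. Thus $\lambda$ is the largest eigenvalue of the covariance operator of $\phi(X_1)$, whose trace is $v$.

\begin{thm}\label{thm:iid}
Assume that the $X_i$ are i.i.d. The estimators below depend neither on $P^0$ nor on $\delta$.
\begin{enumerate}
\item[(i)] There is a deterministic estimator $\tilde\theta_n$ such that
\[
\E\,\D_k(P_{\tilde\theta_n},P^0)\leq\inf_{\theta\in\Theta}\D_k(P_\theta,P^0)+\sqrt{\frac{2v}{n}}+\frac{25}{n}.
\]
\item[(ii)] For every $\gamma\in(0,1)$ there are a constant $C_\gamma$, depending only on $\gamma$, and a deterministic estimator $\tilde\theta_n$ such that, for all $\delta\in(0,1/2]$, with probability at least $1-\delta$,
\[
\D_k(P_{\tilde\theta_n},P^0)\leq\inf_{\theta\in\Theta}\D_k(P_\theta,P^0)+(1+\gamma)\sqrt{\frac{2v}{n}}+C_\gamma\Bigl(\sqrt{\frac{\lambda\log(1/\delta)}{n}}+\frac{\log(1/\delta)}{n}\Bigr).
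\]
\end{enumerate}
\end{thm}

Part (ii) improves the leading constant for a single output, in probability, when $\lambda\log(1/\delta)$ is small compared with $v$ and $n$ is large.

\subsection{Robust parametric estimation}

\begin{cor}\label{cor:robust}
Let $0<\varepsilon\leq1/2$, assume $\Sigma_n\leq\Sigma$, and put $B=(1+2\Sigma)/n$.
\begin{enumerate}
\item[(i)] Suppose that $P^0=(1-\varepsilon')P_{\theta_0}+\varepsilon'Q$ with $0\leq\varepsilon'\leq\varepsilon$. Let $\sigma=\sqrt{\varepsilon^2+B}/(1-\varepsilon)$ and $\tilde\theta=\tilde\theta[\hat\mu_n/(1-\varepsilon),\sigma]$. Then
\[
\E\,\D_k(P_{\tilde\theta},P_{\theta_0})\leq\frac{\sqrt{2(\varepsilon^2+B)}}{1-\varepsilon}+\eta .
\]
If $1/\varepsilon$ is an integer, there are a kernel and a model for which every estimator has worst-case risk at least $\varepsilon\sqrt{2/(1-\varepsilon)}$ under this contamination, for every $n$.
\item[(ii)] Suppose that an adversary replaces at most $\varepsilon n$ observations, and let $y$ be the empirical mean embedding of the corrupted sample. Then $\tilde\theta[y,2\varepsilon+\sqrt B]$ has regret at most $\sqrt2\,(2\varepsilon+\sqrt B)+\eta$.
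\end{enumerate}
\end{cor}

In both settings the arguments of \cite[Section 3.2]{CA} give $4\varepsilon+2\sqrt B$, with an estimator that does not need to know $\varepsilon$ or $\Sigma$.

\section{Examples}\label{sec:examples}

The lower bound of Theorem~\ref{thm:exact} uses a kernel chosen for the purpose and, when $\Sigma>0$, an exchangeable process. The constant $\sqrt2$ is also optimal in more familiar situations.

\subsection{Independent observations and radial kernels}

The next result covers the Gaussian and Laplace kernels, in any dimension and with any bandwidth.

\begin{prop}\label{prop:radial}
Let $k(x,x')=F(\|x-x'\|)$ be a kernel on $\R^d$, with $F(0)=1$ and $F(u)\to0$ as $u\to\infty$. For this fixed kernel and i.i.d.\ data, the supremum over models of the minimax regret is $(\sqrt2+o(1))/\sqrt n$.
\end{prop}

\subsection{Auto-regressive observations}

Assumption 2.1 of \cite{CA} requires $\sum_{t\geq1}\varrho_t\leq\Sigma$, which is stronger than $\Sigma_n\leq\Sigma$. For fixed $\Sigma$, Theorem~\ref{thm:upper}(i) remains asymptotically exact on this smaller class.

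\begin{prop}\label{prop:ar}
If the last supremum in $\mathcal R_n(\Sigma)$ is restricted to Gaussian AR(1) processes with $\sum_{t\geq1}\varrho_t\leq\Sigma$, the resulting value is at least
\[
\frac{\sqrt{2(1+2\Sigma)}}{\sqrt{n+2\Sigma}+\sqrt{1+2\Sigma}} .
\]
\end{prop}

\section{A convex program for the estimator}\label{sec:algo}

When $M=\{m_1,\dots,m_L\}$ is finite, the law of the estimator can be computed directly from inner products in $\Hk$. For $u\in\R_+^L$, write $|u|=\sum_ju_j$.

\begin{prop}\label{prop:convex}
Let $\sigma>0$, and let $u$ minimize the convex function
\[
\mathrm{Crit}(u)=\sum_ju_j\|m_j-y\|^2+\frac{\|\sum_ju_j(m_j-y)\|^2}{1-|u|}+\frac{\sigma^2}{2|u|}
\]
over $u\in\R_+^L$ with $0<|u|\leq1/2$. Put $q=u/|u|$. Then, for every $\mu$,
\[
\Bigl(\sum_jq_j\|m_j-\mu\|^2\Bigr)^{1/2}\leq d(\mu,M)+h_\sigma(\|y-\mu\|).
\]
\end{prop}

When $|u|=1/2$, the weights $q$ minimize $\sum_jq_j\|m_j-y\|^2+\|\sum_jq_jm_j-y\|^2$, the $Q$-aggregation criterion of \cite{DRZ}. When the model is far from the data, $|u|$ decreases and the criterion approaches that of minimum MMD estimation. This transition is what keeps the constant $1$ in front of the approximation error.

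\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{A preliminary lemma: proof of Lemma~\ref{lem:proj}}

\emph{Step 1: the point $z$.} For $u\in\R$, let $\psi(u)=\min_{0<\alpha\leq1/2}\{\alpha u+\sigma^2/(2\alpha)\}$. This function is increasing and continuously differentiable, and $\psi(s^2)=\sigma h_\sigma(s)/\sqrt2+\sigma^2/2$. So \eqref{eq:z} amounts to maximizing
\[
\Psi(x)=\psi\bigl(d(x,M)^2\bigr)-\|x-y\|^2=\inf_{m\in M,\ 0<\alpha\leq1/2}\Bigl\{\alpha\|x-m\|^2-\|x-y\|^2+\frac{\sigma^2}{2\alpha}\Bigr\}.
\]
Every function in the braces has Hessian at most $-\mathrm{Id}$. Hence the continuous function $\Psi$ is strongly concave and has a unique maximizer $z$. Put
\begin{equation}\label{eq:cert}
R=d(z,M),\qquad\alpha=\psi'(R^2)=\min\Bigl\{\frac12,\frac{\sigma}{\sqrt2R}\Bigr\},\qquad m^\star=z+\frac{y-z}{\alpha}.
\end{equation}

We claim that, for every $\epsilon>0$, the point $m^\star$ lies in the closed convex hull of
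\[
M_\epsilon=\{m\in M:\|m-z\|\leq R+\epsilon\}.
\]
Otherwise there are a unit vector $e$ and $\gamma>0$ with $\langle e,m^\star-m\rangle\geq\gamma$ for all $m\in M_\epsilon$. For such $m$ and $\tau>0$,
\[
\|z+\tau e-m\|^2\geq R^2+2\tau\bigl(\langle e,z-m^\star\rangle+\gamma\bigr).
\]
For small $\tau$, the same bound holds for all $m\in M\setminus M_\epsilon$, because then $\|z+\tau e-m\|\geq R+\epsilon-\tau$. Since $\alpha(z-m^\star)=z-y$, we obtain
\[
\Psi(z+\tau e)\geq\Psi(z)+2\tau\alpha\bigl(\langle e,z-m^\star\rangle+\gamma\bigr)-2\tau\langle e,z-y\rangle+o(\tau)=\Psi(z)+2\tau\alpha\gamma+o(\tau).
\]
This contradicts the maximality of $z$ and proves the claim. In particular $\|m^\star-z\|\leq R$, and so $\|y-z\|\leq\alpha R\leq\sigma/\sqrt2$.

\medskip\noindent\emph{Step 2: the main inequality.} For $\mu\in H$, write $s=\|\mu-y\|$, $t=\|\mu-z\|$ and
\[
V(\mu)=R^2-2\langle m^\star-z,\mu-z\rangle+t^2=\|\mu-m^\star\|^2+R^2-\|m^\star-z\|^2 .
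\]
The second expression shows that $\sqrt V$ is well defined and $1$-Lipschitz. We prove that
\begin{equation}\label{eq:key}
\sqrt{V(\mu)}\leq U:=(R-t)_++h_\sigma(s).
\end{equation}
By homogeneity, we may assume in this step that $\sigma=\sqrt2$. Then $\beta:=1/\alpha=\max\{2,R\}$, and $h_\sigma(s)$ equals $1+s^2/2$ for $s\leq2$ and $2s-1$ for $s\geq2$. From $m^\star-z=\beta(y-z)$ we get
\[
V(\mu)=R^2+\beta\bigl(s^2-t^2-\|y-z\|^2\bigr)+t^2\leq R^2+\beta s^2-(\beta-1)t^2 .
\]
Suppose first that $s\leq2$. Then $U^2\geq2\beta U-\beta^2=2\beta(R-t)_++2\beta+\beta s^2-\beta^2$, so it suffices to check that
\[
R^2-(\beta-1)t^2\leq2\beta(R-t)_++2\beta-\beta^2 .
\]
If $R\leq2$, this reads $R^2-t^2\leq4(R-t)_+$, which is true. If $R>2$, it follows from $(R-1)t^2-2Rt+2R\geq0$, and this quadratic in $t$ has negative discriminant $4R(2-R)$.

Suppose now that $s>2$. The function $\mu\mapsto\sqrt{V(\mu)}-(R-\|\mu-z\|)_+$ is $2$-Lipschitz. By the first case, it is at most $3$ at the point of the segment $[y,\mu]$ at distance $2$ from $y$. At $\mu$ it is thus at most $3+2(s-2)=h_\sigma(s)$. This proves \eqref{eq:key}.

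\medskip\noindent\emph{Step 3: the list.} We use Maurey's sampling argument \cite{Pis}. Take a finitely supported law on $M_\epsilon$ whose mean is within $\epsilon$ of $m^\star$. The average of $K$ independent draws is within $(R+\epsilon)/\sqrt K$ of this mean in $L^2$. Hence there are $m_1,\dots,m_K\in M_\epsilon$ whose average $\bar m$ satisfies $\|\bar m-m^\star\|\leq R/\sqrt K+2\epsilon$.

Write $h=h_\sigma(s)$. By \eqref{eq:h}, $t\leq s+\sigma/\sqrt2\leq2h\leq2U$ and $R\leq(R-t)_++t\leq2U$. Therefore
\begin{align*}
\frac1K\sum_i\|m_i-\mu\|^2&\leq(R+\epsilon)^2-2\langle\bar m-z,\mu-z\rangle+t^2\\
&\leq V(\mu)+2R\epsilon+\epsilon^2+2t\bigl(R/\sqrt K+2\epsilon\bigr)\\
&\leq U^2+12U\epsilon+\epsilon^2+8Uh/\sqrt K\ \leq\ \bigl(U+4h/\sqrt K+6\epsilon\bigr)^2 .
\end{align*}
Finally, $(R-t)_+\leq d(\mu,M)$ by the triangle inequality. Taking $\epsilon=\eta/6$ gives \eqref{eq:proj}.\qed

\subsection{Proof of Theorem~\ref{thm:upper} and of the upper bound in Theorem~\ref{thm:exact}}

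Assume $\Sigma_n\leq\Sigma$, and put $A=1+2\Sigma$ and $u=\|\mu^0\|^2$. For $c\in[0,1]$, inequality \eqref{eq:var} gives
\begin{equation}\label{eq:shrink}
\E\|c\hat\mu_n-\mu^0\|^2\leq c^2\min\Bigl\{1-u,\frac{A-u}{n}\Bigr\}+(1-c)^2u .
\end{equation}
For $c=\sqrt n/(\sqrt n+1)$ we have $c^2/n=(1-c)^2$, so the right-hand side is at most $A/(\sqrt n+1)^2$. Part (i) of Theorem~\ref{thm:upper} follows from \eqref{eq:master}. For part (ii), take $\Sigma=\Sigma_n$ and use $h_\sigma(\sqrt A\,\sigma)\leq\sqrt2\,\sigma+2(\sqrt A-1)\sigma$.

We turn to Theorem~\ref{thm:exact}. The condition $A\leq\sqrt n$ is equivalent to $w\leq1/(\sqrt n+1)$, and this case has just been treated. Otherwise $c=1-w$. If $w=1/2$, the right-hand side of \eqref{eq:shrink} is at most $(1-u)/4+u/4=w(1-w)$. If $1/(\sqrt n+1)<w<1/2$, then $A=1+(n-1)w$, and the two terms in the minimum are equal at $u=1-w$. To the left of this point, the right-hand side of \eqref{eq:shrink} has slope $w^2-(1-w)^2/n>0$. To the right, it has slope $w^2-(1-w)^2<0$. Its maximum is therefore $(1-w)^2w+w^2(1-w)=w(1-w)$.

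In all cases $\E\|c\hat\mu_n-\mu^0\|^2\leq r_n(\Sigma)^2$, and \eqref{eq:master} gives $\mathcal R_n(\Sigma)\leq\sqrt2\,r_n(\Sigma)$.\qed

\subsection{A hard Gaussian model}

Write $G_N(m,u)$ for the Gaussian law on $\R^N$ with mean $m$ and covariance $(u/N)I_N$. Under a Gaussian prior, the posterior mean has an error $r$. We build a finite model that has essentially the same posterior, but contains no point much closer than $r$ to the posterior mean. An estimator in the model then makes two almost orthogonal errors of size $r$.

\begin{lemma}\label{lem:code}
Let $a,b,\eta>0$ and $r^2=ab/(a+b)$. For all large $N$, there is a nonempty finite set $\Theta\subset\{\theta\in\R^N:\|\theta\|^2\leq a+\eta\}$ with the following property. If $\theta$ is uniform on $\Theta$ and $Y\sim G_N(\theta,b)$ given $\theta$, then every $\Theta$-valued estimator $\tilde\theta$ based on $Y$ satisfies $\E\|\tilde\theta-\theta\|\geq\sqrt2\,r-\eta$.
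\end{lemma}

\begin{proof}
We may assume $\eta<\sqrt2\,r$. Choose $r'\in(0,r)$ with $\sqrt{r^2+r'^2}>\sqrt2\,r-\eta$, and then $\tau\in(0,\eta)$ with $\tau(1+1/(2a))<\log(r/r')$. Let
\[
L=\bigl\lceil(a/r^2)^{N/2}e^{N\tau}\bigr\rceil .
\]
Draw $\theta_1,\dots,\theta_L$ independently from $G_N(0,a)$, then an independent uniform index $J$, then $Y\sim G_N(\theta_J,b)$. Let $\mathcal F$ be the $\sigma$-field generated by $\theta_1,\dots,\theta_L,Y$. Put
\[
Y_0=\frac{a}{a+b}Y,\qquad Z_j=\theta_j-Y_0,\qquad\mathcal J=\bigl\{j:\bigl|\|\theta_j\|^2-a\bigr|\leq\tau\bigr\}.
\]
Then $Z_J\sim G_N(0,r^2)$ is independent of $Y$. Given $(J,\theta_J,Y)$, the other $\theta_j$ are independent with law $G_N(0,a)$. As $N\to\infty$, $\|Z_J\|\to r$ in probability and $\Prob(J\in\mathcal J)\to1$.

\medskip\noindent\emph{Step 1: no point indexed by $\mathcal J$ is close to $Y_0$.} On $\{\|\theta\|^2\geq a-\tau\}$, the density of $G_N(0,a)$ is at most $(2\pi ea/N)^{-N/2}e^{N\tau/(2a)}$. A ball of radius $r'$ has volume at most $(2\pi er'^2/N)^{N/2}$. The probability that $\|Z_j\|\leq r'$ for some $j\in\mathcal J\setminus\{J\}$ is thus at most
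\[
(L-1)(r'^2/a)^{N/2}e^{N\tau/(2a)}\leq(r'/r)^Ne^{N\tau(1+1/(2a))}\longrightarrow0 .
\]
Hence $\min_{j\in\mathcal J}\|Z_j\|\geq r'$ with probability tending to one.

\medskip\noindent\emph{Step 2: the posterior is spread out in every direction.} By Bayes' formula, we may define
\[
\ell_j=\frac{{\rm d}G_N(Y_0,r^2)}{{\rm d}G_N(0,a)}(\theta_j)=\frac{{\rm d}G_N(\theta_j,b)}{{\rm d}G_N(0,a+b)}(Y),\qquad\bar\ell=\frac1L\sum_j\ell_j .
\]
We have $\Prob(J=j\mid\mathcal F)=\ell_j/(L\bar\ell)$. Moreover, $\bar\ell$ is the density of the law of $(\theta_1,\dots,\theta_L,Y)$ with respect to the product of its marginals. It follows that $\Prob(\bar\ell\leq\epsilon)\leq\epsilon$ for all $\epsilon>0$.

Fix $u>0$ and let $T=L^{-1}\sum_j\ell_j\mathbf 1\{|\langle Z_j,Z_J\rangle|>u\}$. Since
\[
\frac1N\log\ell_J=\frac12\log\frac a{r^2}-\frac{\|Z_J\|^2}{2r^2}+\frac{\|\theta_J\|^2}{2a}\longrightarrow\frac12\log\frac a{r^2}
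\]
in probability, the term $j=J$ of $T$ tends to zero in probability. By the first expression of $\ell_j$, the other terms have total expectation at most $\Prob(|\langle Z,Z'\rangle|>u)$, where $Z,Z'$ are independent with law $G_N(0,r^2)$. This also tends to zero. So $T$, and therefore $T/\bar\ell$, tend to zero in probability.

Let $J'$ be a conditionally independent copy of $J$ given $\mathcal F$. Then
\[
\Prob\bigl(|\langle Z_{J'},Z_J\rangle|>u\mid\mathcal F,J\bigr)=T/\bar\ell ,
\]
so $\langle Z_{J'},Z_J\rangle\to0$ in probability. As $Z_{J'}$ has the law of $Z_J$, the moments $\E\langle Z_{J'},Z_J\rangle^4\leq\E\|Z_J\|^8$ are bounded, and the convergence holds in $L^2$. Put $\Gamma=\E[Z_JZ_J^{\top}\mid\mathcal F]$. For any $\mathcal F$-measurable unit vector $e$,
\begin{equation}\label{eq:spread}
\E\langle e,Z_J\rangle^2=\E\,e^\top\Gamma e\leq\bigl(\E\operatorname{tr}\Gamma^2\bigr)^{1/2}=\bigl(\E\langle Z_{J'},Z_J\rangle^2\bigr)^{1/2}\longrightarrow0 .
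\end{equation}

\medskip\noindent\emph{Step 3: the Bayes risk.} Let $I$ minimize $\E[\|\theta_i-\theta_J\|\mathbf 1\{J\in\mathcal J\}\mid\mathcal F]$ over $i\in\mathcal J$, with $I=1$ if $\mathcal J$ is empty. The vector $Z_I$ is $\mathcal F$-measurable and its norm is bounded in probability. By \eqref{eq:spread}, $\langle Z_I,Z_J\rangle\to0$ in probability. Together with Step 1, this gives
\[
\|\theta_I-\theta_J\|^2=\|Z_I\|^2+\|Z_J\|^2-2\langle Z_I,Z_J\rangle\geq r'^2+r^2-o_{\Prob}(1).
\]
Thus $\E[\|\theta_I-\theta_J\|\mathbf 1\{J\in\mathcal J\}]>\sqrt2\,r-\eta$ for large $N$. Fix distinct values of $\theta_1,\dots,\theta_L$ for which the same inequality holds conditionally, and let $\Theta=\{\theta_j,j\in\mathcal J\}$. The conditional expectation equals $|\mathcal J|/L\leq1$ times the Bayes risk for the uniform prior on $\Theta$. This proves the lemma.
\end{proof}

\subsection{Proof of the lower bound in Theorem~\ref{thm:exact}}\label{sec:lower}

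\emph{The kernel.} On $\mathbb X=\R^N$, let $\Pi(x)=x/\max\{1,\|x\|\}$ be the projection onto the unit ball. For $\kappa\in(0,1)$, define
\begin{equation}\label{eq:kernel}
k(x,x')=(1-\kappa)\langle\Pi(x),\Pi(x')\rangle+\kappa\,e^{-\|x-x'\|^2/2}.
\end{equation}
This kernel is bounded by one. It is characteristic because the Gaussian kernel is, and its feature map $\phi$ is $1$-Lipschitz. With $\D_0(P,Q)=\|\E_P\Pi-\E_Q\Pi\|$, we have $|\D_k-\D_0|\leq2\sqrt\kappa$. We can therefore compute losses with $\D_0$ and let $\kappa\to0$ at the end.

\medskip\noindent\emph{The process.} Put $A=1+2\Sigma$. Let $a=A/(\sqrt n+1)$ if $A\leq\sqrt n$, and $a=1-w$ otherwise. In both cases $g:=1-a-w\geq0$. Consider
\begin{equation}\label{eq:process}
X_t=\theta+W+\xi_t,\qquad W\sim G_N(0,w),\quad\xi_t\sim G_N(0,g),
\end{equation}
where $W$ and the $\xi_t$ are independent. This process is stationary with marginal $P_\theta=G_N(\theta,1-a)$, and it is i.i.d.\ if $\Sigma=0$.

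For $t\geq1$, $\varrho_t$ is the total variance of $f(W)=\E[\phi(X_0)\mid W]$. The function $f$ is $1$-Lipschitz. With an independent copy $W'$ of $W$, we get
\[
\varrho_t=\tfrac12\E\|f(W)-f(W')\|^2\leq\tfrac12\E\|W-W'\|^2=w .
\]
Hence $\Sigma_n\leq(n-1)w/2\leq\Sigma$.

The sample mean $Y$ has law $G_N(\theta,b)$ with $b=w+g/n$. The residuals $X_t-Y$ are independent of $Y$, and their joint law does not depend on $\theta$. Every estimator is thus a randomized estimator based on $Y$. If $A\leq\sqrt n$, then $b=(A-a)/n=a/\sqrt n$. Otherwise $b=w$. In both cases, $ab/(a+b)=r_n(\Sigma)^2$.

\medskip\noindent\emph{The model.} Take $\Theta$ from Lemma~\ref{lem:code}. For $\theta\in\Theta$ and $X\sim P_\theta$, we have $\E\|X\|^2\leq1+\eta$ and $\mathrm{Var}\|X\|^2=O(1/N)$, uniformly in $\theta$. For large $N$, this gives
\begin{equation}\label{eq:trunc}
\|\E\,\Pi(X)-\theta\|\leq\E(\|X\|-1)_+\leq\tfrac12\E(\|X\|^2-1)_+\leq\eta .
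\end{equation}
So $\D_k(P_\theta,P_{\theta'})\geq\|\theta-\theta'\|-2\eta-2\sqrt\kappa$ on $\Theta$. The model is well specified. By Lemma~\ref{lem:code}, every estimator has regret at least $\sqrt2\,r_n(\Sigma)-3\eta-2\sqrt\kappa$ for some $\theta\in\Theta$. Let $\eta$ and $\kappa$ tend to zero.\qed

\section{Conclusion}

The best remainder in the universal oracle inequality for the MMD is $\sqrt2\,r_n(\Sigma)$. Here $r_n(\Sigma)$ is the error of a shrunken empirical mean embedding, and $\sqrt2$ is the cost of returning to the model. Minimum distance estimation pays a factor $2$ for the same step.

Some questions remain. Under the unweighted condition $\sum_t\varrho_t\leq\Sigma$, and under contamination, our upper and lower bounds match only to first order. Under dependence, our improvement in probability concerns the loss averaged over the draw. Finally, we have given an algorithm only for finite models. For continuous nonconvex models, the construction requires global nearest-point searches, as does the exact computation of $\hat\theta_n$.

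\newpage
\section*{Supplementary material}

\subsection*{Remaining proofs of Section~\ref{sec:main}}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
In (i) and (ii) we use the kernel \eqref{eq:kernel} with $\kappa$ arbitrarily small.

(i) The upper bound is \eqref{eq:CA}. Put $S=\sqrt{(1+2\Sigma)/n}\leq1/2$, and take the process \eqref{eq:process} with $\theta=0$, $w=2\Sigma/(n-1)$ and $g=1-w$. As before, $\Sigma_n\leq\Sigma$, and $\E\,\Pi(X_1)=0$ by symmetry. As $N\to\infty$, each $\|X_t\|$ tends to $1$ in probability, and the sample mean has law $G_N(0,S^2)$. So $\|n^{-1}\sum_t\Pi(X_t)\|\to S$ in probability.

Fix $\rho\in(0,2S)$. Let the model consist of $P^0$ and of the point masses on the sphere of radius $\rho$. The $\D_0$-distance from the empirical measure to $P^0$ tends to $S$, while its distance to the nearest point mass tends to $|\rho-S|<S$. For small $\kappa$, the estimator $\hat\theta_n$ thus selects a point mass with probability tending to one, and its loss is then at least $\rho-2\sqrt\kappa$. Let $\kappa\to0$ and $\rho\to2S$.

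(ii) Let $\rho^2=2\Sigma/(n-1)$, $N=\lfloor\rho^{-2}\rfloor$, $\Theta=\{-\rho,\rho\}^N$ and $P_\theta=\delta_\theta$. The cube $[-\rho,\rho]^N$ lies in the unit ball. Give a deterministic estimator the constant sample equal to the midpoint of an edge of the cube. It returns at most one of the two endpoints. Averaging over vertices, we find a vertex $\theta$ and a set of $N'\geq N/2$ edges at $\theta$ whose midpoints do not lead to the output $\theta$.

Let $X_0$ be uniform on these midpoints, and let $X_t=X_0$ for all $t$. Then $\varrho_t\leq\E\|X_0-\theta\|^2=\rho^2$, so $\Sigma_n\leq\Sigma$. The edges are orthogonal, so $\|\E X_0-\theta\|=\rho/\sqrt{N'}$. The output is always at distance at least $2\rho$ from $\theta$. The regret is therefore at least $2\rho-2\rho/\sqrt{N'}-4\sqrt\kappa$, and $N'\to\infty$ with $n$.

(iii) Take $\mathbb X=\{-1,1\}$ and $k(x,x')=xx'$, which is characteristic on $\mathbb X$. Let $P_\theta$ have mean $\theta$, so that $\D_k(P_\theta,P_{\theta'})=|\theta-\theta'|$. For $L\geq4$ and $n\geq4L^2$, put
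\[
\rho=L/\sqrt n,\qquad\gamma=L^{-1/2},\qquad\Theta=\{0,\pm2\rho(1-\gamma)\},\qquad\Sigma=L^2/2 .
\]
Suppose that $\tilde\theta$ satisfies the stated bound. For i.i.d.\ data with mean $\pm\rho$, the output $0$ has excess loss $2\gamma\rho$. So its probability is at most $C/(2\gamma\rho\sqrt n)\leq\gamma$.

Now draw the sign at random, once and for all. The resulting stationary process has $P^0=P_0$, $\varrho_t=\rho^2$ and $\Sigma_n\leq L^2/2$. The regret is at least $2\rho(1-\gamma)^2$. Hence $2L(1-L^{-1/2})^2\leq C\sqrt{1+L^2}$, which fails for large $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iid}]
(i) Let $p=\lfloor n/2\rfloor\geq n/3$, and put
\[
\hat v=\frac1p\sum_{i=1}^p\frac12\|\phi(X_{2i})-\phi(X_{2i-1})\|^2,\qquad\hat\sigma=\sqrt{\hat v/n},\qquad\sigma=\sqrt{v/n},\qquad s=\|\hat\mu_n-\mu^0\| .
\]
The summands of $\hat v$ are independent, lie in $[0,2]$ and have mean $v$. So $\mathrm{Var}\,\hat v\leq6v/n$. As $|\sqrt{\hat v}-\sqrt v|\leq|\hat v-v|/\sqrt v$, we get $\E|\hat\sigma-\sigma|\leq\sqrt6/n$; this also holds when $v=0$. Since $\E s^2=\sigma^2$, the properties of $h$ give
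\[
\E\,h_{\hat\sigma}(s)\leq\sqrt2\,\sigma+\sqrt3/n,\qquad\bigl(\E\,h_{\hat\sigma}(s)^2\bigr)^{1/2}\leq(2+1/\sqrt2)\,\sigma .
\]

We extract random bits by von Neumann's method \cite{vN}. Order $\Hk$ lexicographically in an orthonormal basis. Let $T$ be the number of $i\leq p$ with $\phi(X_{2i})\neq\phi(X_{2i-1})$. For each such $i$, record which of the two is larger. Condition on the unordered pairs $\{\phi(X_{2i-1}),\phi(X_{2i})\}$, and on $X_n$ if $n$ is odd. This fixes $T$, $\hat\mu_n$ and $\hat\sigma$, while the $T$ recorded bits are independent and uniform.

Use these bits to select an element of the list of Lemma~\ref{lem:proj} with $y=\hat\mu_n$, scale $\hat\sigma$, $K=2^T$ and $\eta=1/(2n)$. This estimator is deterministic, and its regret is at most $\E[(1+4\cdot2^{-T/2})h_{\hat\sigma}(s)]+1/(2n)$. We have $\Prob(\phi(X_1)\neq\phi(X_2))\geq v/2$, so $\E\,2^{-T}\leq(1-v/4)^p\leq e^{-nv/12}$. By the Cauchy--Schwarz inequality,
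\[
4\,\E\bigl[2^{-T/2}h_{\hat\sigma}(s)\bigr]\leq(8+2\sqrt2)\sqrt{\frac vn\,e^{-nv/12}}\leq\frac{(8+2\sqrt2)\sqrt{12/e}}{n}\leq\frac{22.76}{n}.
\]
It remains to note that $22.76+\sqrt3+1/2<25$.

(ii) Fix $\tau\in(0,1/4)$. Below, $C$ denotes constants that depend only on $\tau$. Put $\ell=\log(1/\delta)$ and $\Delta=\sqrt{\lambda\ell/n}+\ell/n$. We may assume $n\geq1/\tau$, since otherwise the bound follows from $\D_k\leq2$.

Split the sample into blocks of sizes $n_2=\lceil\tau n\rceil$ and $n_1=n-n_2\geq(1-2\tau)n$. Let $y$ be the empirical mean embedding of the block of size $n_1$, and $y'$ that of the other block. Define $\hat\sigma$, $\sigma=\sqrt{v/n_1}$ and $s=\|y-\mu^0\|$ as in (i), from the block of size $n_1$. Form the list of Lemma~\ref{lem:proj} from $(y,\hat\sigma)$, with $K=\lceil16/\tau^2\rceil$ and $\eta=1/n$. The estimator is the parameter of the first element $\hat m$ of the list that is nearest to $y'$.

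Bousquet's inequality \cite{Bou}, applied to the unit ball of $\Hk$, states that for $x>0$, with probability at least $1-e^{-x}$,
\[
s\leq\E s+\sqrt{2(\lambda+4\E s)x/n_1}+2x/(3n_1).
\]
As $\E s\leq\sigma$, we get $s\leq(1+\tau)\sigma+C\Delta$ with probability at least $1-\delta/3$. By Bernstein's inequality, $|\hat v-v|\leq C(\sqrt{v\ell/n}+\ell/n)$ with probability at least $1-\delta/3$. This implies $|\sqrt{\hat v}-\sqrt v|\leq C\sqrt{\ell/n}$, and so $|\hat\sigma-\sigma|\leq C\Delta$. On both events, $h_{\hat\sigma}(s)\leq(\sqrt2+2\tau)\sigma+C\Delta$. The element $m_\circ$ of the list nearest to $\mu^0$ then satisfies
\[
\|m_\circ-\mu^0\|\leq d(\mu^0,M)+(1+\tau)(\sqrt2+2\tau)\sigma+C\Delta .
\]

The list is independent of $y'$. By Bernstein's inequality and a union bound over the list, with probability at least $1-\delta/3$ we have $\langle y'-\mu^0,m_i-m_\circ\rangle\leq C\Delta\|m_i-m_\circ\|$ for all $i$. On this event, the definition of $\hat m$ gives
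\[
\|\hat m-\mu^0\|^2-\|m_\circ-\mu^0\|^2\leq2\langle y'-\mu^0,\hat m-m_\circ\rangle\leq2C\Delta\bigl(\|\hat m-\mu^0\|+\|m_\circ-\mu^0\|\bigr).
\]
Thus $\|\hat m-\mu^0\|\leq\|m_\circ-\mu^0\|+2C\Delta$. To conclude, choose $\tau$ so small that
\[
(1+\tau)(\sqrt2+2\tau)/\sqrt{1-2\tau}\leq(1+\gamma)\sqrt2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:robust}]
(i) We can write $P^0=(1-\varepsilon)P_{\theta_0}+\varepsilon Q'$ for a distribution $Q'$. With $y=\hat\mu_n/(1-\varepsilon)$,
\[
y-\mu_{P_{\theta_0}}=\frac{(\hat\mu_n-\mu^0)+\varepsilon\mu_{Q'}}{1-\varepsilon}.
\]
The first term of the numerator is centered, so $\E\|y-\mu_{P_{\theta_0}}\|^2\leq\sigma^2$. Apply Lemma~\ref{lem:proj} at $\mu=\mu_{P_{\theta_0}}\in M$, and then Jensen's inequality.

For the lower bound, let $L=1/\varepsilon$. Let $\mathbb X=\{x_1,\dots,x_L\}$ be the vertices of a regular simplex inscribed in the unit sphere of $\R^{L-1}$, with the linear kernel. Let $P_j$ be uniform on $\mathbb X\setminus\{x_j\}$; its mean is $-x_j/(L-1)$. The mixture $(1-\varepsilon)P_j+\varepsilon\delta_{x_j}$ does not depend on $j$. So, for i.i.d.\ data and some $j$, the estimator is wrong with probability at least $(L-1)/L$. Each error costs $\sqrt{2L/(L-1)}/(L-1)$, and the product of these two numbers is $\varepsilon\sqrt{2/(1-\varepsilon)}$.

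(ii) We have $\|y-\hat\mu_n\|\leq2\varepsilon$, so $(\E\|y-\mu^0\|^2)^{1/2}\leq2\varepsilon+\sqrt B$. Apply \eqref{eq:master}.
\end{proof}

\subsection*{Proofs of Section~\ref{sec:examples}}

\begin{proof}[Proof of Proposition~\ref{prop:radial}]
The upper bound is Theorem~\ref{thm:upper}. For the lower bound, fix $N$ and $\Theta$ as in Lemma~\ref{lem:code}, with $b=1$. Choose $N+1$ points of $\R^d$ so far apart that their Gram matrix has smallest eigenvalue at least $1-\eta$. Let $O$ be a linear isometry from $\R^N$ onto the vectors of $\R^{N+1}$ with zero sum. For large $n$, let $P_\theta$ give the $j$-th point the mass
\[
\frac1{N+1}+\sqrt{\frac{N}{(N+1)n}}\,(O\theta)_j .
\]
Then $\sqrt n\,\D_k(P_\theta,P_{\theta'})\geq\sqrt{(1-\eta)N/(N+1)}\,\|\theta-\theta'\|$.

Let $\Lambda_\theta$ be the likelihood ratio of the sample with respect to the uniform law on the $N+1$ points. Under that law, a Taylor expansion and the central limit theorem show that $(\log\Lambda_\theta)_{\theta\in\Theta}$ converges in distribution to $(N\langle\theta,Y\rangle-N\|\theta\|^2/2)_{\theta\in\Theta}$, with $Y\sim G_N(0,1)$. These limits are the log-likelihood ratios of the family $G_N(\theta,1)$.

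The Bayes risk for the loss $\|\theta'-\theta\|$ and the uniform prior is $\E\min_{\theta'\in\Theta}|\Theta|^{-1}\sum_\theta\Lambda_\theta\|\theta'-\theta\|$. The integrand is a nonnegative continuous function of $(\Lambda_\theta)$. By Fatou's lemma and Lemma~\ref{lem:code}, the lower limit of this risk is at least $\sqrt{2a/(a+1)}-\eta$. Now let $N\to\infty$, $\eta\to0$ and $a\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ar}]
Put $\rho=\Sigma/(1+\Sigma)$, $n'=(n+2\Sigma)/(1+2\Sigma)$ and $a=1/(\sqrt{n'}+1)$. Use the kernel \eqref{eq:kernel} and $X_t=\theta+\xi_t$, where $(\xi_t)$ is the stationary Gaussian AR(1) process with coefficient $\rho$ and marginal $G_N(0,1-a)$.

Expansion in Hermite polynomials gives $0\leq\mathrm{Cov}(f(\xi_0),f(\xi_t))\leq\rho^t\,\mathrm{Var}f(\xi_0)$ for every square integrable $f$. Summing over the coordinates of $\phi$ in an orthonormal basis, we get $\varrho_t\leq\rho^t$. Hence $\sum_{t\geq1}\varrho_t\leq\Sigma$.

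The entries of the inverse of the matrix $(\rho^{|i-j|})_{i,j\leq n}$ sum to $(n(1-\rho)+2\rho)/(1+\rho)=n'$. The generalized least squares estimator of $\theta$, which is sufficient, therefore has law $G_N(\theta,b)$ with $b=(1-a)/n'$. We find $ab/(a+b)=1/(\sqrt{n'}+1)^2$. As in Section~\ref{sec:lower}, Lemma~\ref{lem:code} and \eqref{eq:trunc} give the lower bound $\sqrt2/(\sqrt{n'}+1)$, which is the claim.
\end{proof}

\subsection*{Proof of Section~\ref{sec:algo}}

\begin{proof}[Proof of Proposition~\ref{prop:convex}]
The three terms of the criterion are convex, and the last one blows up as $|u|\to0$, so a minimizer exists. Put $\alpha=|u|$, $m^\star=\sum_jq_jm_j$ and $z=(y-\alpha m^\star)/(1-\alpha)$. Direct differentiation gives
\[
\partial_j\mathrm{Crit}(u)=\|m_j-z\|^2-\frac{\sigma^2}{2\alpha^2}.
\]
By the optimality conditions, there is $\nu\geq0$, equal to zero if $\alpha<1/2$, such that $\|m_j-z\|^2\geq\sigma^2/(2\alpha^2)-\nu$ for all $j$, with equality when $u_j>0$. So $q$ is supported on the nearest points to $z$, and \eqref{eq:cert} holds. It follows that $\sum_jq_j\|m_j-\mu\|^2=V(\mu)$. The proof of \eqref{eq:key} uses only \eqref{eq:cert} and $\|m^\star-z\|\leq R$. The result follows from \eqref{eq:key} and $(R-t)_+\leq d(\mu,M)$.
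\end{proof}

\end{document}
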